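# Optimal multi-component description of thermodynamic properties in diluted magnetic semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennett, Berciu and Bhatt found numerically that the mean-field thermodynamics of a diluted magnetic semiconductor with widely distributed Mn-hole couplings can be fitted by two species of Mn spins with temperature-dependent parameters. We determine how many species are needed when the parameters are fixed. If the couplings span a ratio $R\ge2$, the least number that reproduces the Mn and hole magnetizations of every distribution to relative accuracy $\delta$ is $(\Lambda/\pi^2)[\ln(1/\delta)+O(1)]$, where $\Lambda\simeq\ln 4R$. The models that attain this are explicit. They give $T_c$ exactly, keep their accuracy through the critical region, and reproduce the susceptibility and specific heat with controlled errors. The matching lower bound holds for every fitting procedure. We also show that two species with temperature-dependent parameters can be made exact for the zero-field magnetization and specific heat.

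PACS: 75.50.Pp, 75.10.-b, 75.40.-s, 02.60.Jh

## I. Introduction

In III-V diluted magnetic semiconductors (DMSs) such as (Ga,Mn)As, ferromagnetism is mediated by holes that couple antiferromagnetically to the Mn spins [1]. When the holes are few and the Mn ions are randomly placed, the effective coupling $J$ varies from site to site over several decades [2]. The magnetization curve then departs strongly from the Brillouin shape [2–4].

Kennett, Berciu and Bhatt (KBB) [5] proposed a compact description of this regime (see also Ref. [6]). They cut the distribution $P(J)$ at $J_c=\gamma T$, replaced the couplings on each side by their average, and fitted $\gamma$. For the distributions they tested, the resulting two-component model follows the magnetization, susceptibility and specific heat far better than a single coupling does. They suggested that it may be a minimal model. The evidence is numerical and carries no error estimate. Moreover, the parameters change with temperature, so the model is not one fixed Hamiltonian.

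In this paper we solve the minimal-model problem for fixed parameters. Let $N(\delta,R)$ be the least number of species that suffices, for every distribution with $J_{\max}/J_{\min}\le R$, to reproduce the Mn and hole magnetizations to relative accuracy $\delta$ at all temperatures. Our main result is that, for all $R>1$ and $0<\delta<1$,

$$
\frac{\Lambda}{\pi^2}\ln\frac1{18\,\delta}\;\le\;N(\delta,R)\;\le\;\frac{\Lambda}{\pi^2}\ln\frac{81}{\delta}+\frac12\log_4R+\frac72 . \tag{1}
$$

Here $\Lambda=\pi K'/2K$, where $K$ and $K'$ are the complete elliptic integrals of moduli $1/R$ and $\sqrt{1-R^{-2}}$. One has $\ln R<\Lambda<\ln4R$, and $\Lambda-\ln 4R\to0$ for large $R$.

The model that gives the upper bound depends only on $P$, $R$ and $\delta$. It has the exact $T_c$ and the exact paramagnetic susceptibility. It keeps its accuracy in any applied field, provided the Zeeman energy of the holes is neglected or favors the ordered state. The lower bound already holds at zero field.

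Related reductions are known elsewhere. Lindoy and Manolopoulos [7] group the nuclei in a central spin problem by matching moments, and check convergence numerically. Gauss quadrature is used to discretize bosonic and fermionic baths [8], and recent work bounds the number of modes needed to represent a bath [9]. The closest mathematical result is that of Beckermann, Bisch and Luce [11], who refine work of Gonchar, Ganelius and Braess. They bound the relative error of rational Gauss quadrature [10] for the Cauchy transform of an arbitrary positive measure. Their exponential rate, which goes back to Zolotarev, is the one in Eq. (1).

Those results do not give Eq. (1), for three reasons.

1. The magnetization is odd in $J$ and the exchange field is even, so one set of species must serve several transforms at once.
2. The self-consistency condition amplifies errors without bound near $T_c$, so a small relative error in the transforms is not enough.
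3. A lower bound must follow from the magnetization curves, which are not themselves Cauchy transforms of $P$.

We deal with the first two by a two-sided rescaling inequality, and with the third by Möbius inversion. All results are derived analytically.

## II. Mean Field Model

### A. Hamiltonian

We use the exchange Hamiltonian of Ref. [5],

$$
\mathcal H=\sum_iJ_i\,\mathbf s\cdot\mathbf S_i ,
$$

treated in mean field theory with a fixed distribution of couplings. The Mn spin is $S$, the hole spin is $j$, and $p=n_h/n_{\rm Mn}$. We set $k_B=J_{\max}=1$ and $k=1/R$. Thus $P$ is any probability distribution on $[k,1]$, and an overbar denotes its average. A field enters through $b=g\mu_BB\ge0$ and the ratio $\hat g=g^*/g$ of hole and Mn g-factors.

Put $q=2S+1$ and $\theta=2\pi/q$. The partial fraction expansion of $\coth$ gives the Brillouin function in the form

$$
F_S(y)\equiv SB_S(y)=\frac q2\coth\frac{qy}2-\frac12\coth\frac y2={\sum_l}'\frac{2y}{y^2+\theta^2l^2}. \tag{2}
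$$

The primed sum runs over positive integers not divisible by $q$. For $y\ge0$ the function $F_S$ is increasing and concave, and $F_S(y)/y$ decreases strictly from $S(S+1)/3$.

#### 1. Spin and carrier magnetization

Write $\sigma=-\langle s^z\rangle$ and define

$$
m(\sigma)=\int F_S\big(\beta(J\sigma+b)\big)\,dP,\qquad h(\sigma)=\int J\,F_S\big(\beta(J\sigma+b)\big)\,dP . \tag{3}
$$

The self-consistency condition is

$$
\sigma=\Psi(\sigma)\equiv F_j\big(\beta[h(\sigma)/p-\hat gb]\big). \tag{4}
$$

At its solution, the average Mn spin is $M=m(\sigma)$ and the exchange energy per Mn is $U=-\sigma h(\sigma)$.

Whenever $b>0$ we assume $\hat g\le0$, which includes neglecting the hole Zeeman energy. The zero-field results, including those for the susceptibility, hold for every $\hat g$.

Under this assumption $\Psi(\sigma)/\sigma$ decreases strictly to zero, so Eq. (4) has at most one positive solution. That solution is the physical one. It exists exactly when $b>0$ or $T<T_c$, where

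$$
T_c^2=\frac{S(S+1)\,j(j+1)}{9p}\,\overline{J^2}. \tag{5}
$$

Otherwise $\sigma=M=0$. (The preprint of Ref. [5] prints $p$ in the numerator of $T_c^2$, but its self-consistency equations give Eq. (5).)

#### 2. Susceptibility and specific heat

At zero field, let

$$
x=\beta\sigma,\quad Y=\beta h/p,\quad G^*=F_j'(Y),\quad A_\kappa=\int J^\kappa F_S'(xJ)\,dP,\quad D=1-\beta^2G^*A_2/p .
$$

The susceptibility per Mn, in units of $(g\mu_B)^2$, is $\chi=\partial(M-\hat gp\sigma)/\partial b$. Differentiating Eqs. (3) and (4) gives, as in Ref. [5],

$$
T\chi=A_0+\frac{G^*(\beta A_1-\hat gp)^2}{pD}. \tag{6}
$$

Above $T_c$ this depends on $P$ only through $\overline J$ and $\overline{J^2}$, and the specific heat $C_V=dU/dT$ vanishes.

Below $T_c$, introduce the logarithmic slopes $r=xA_2/h$ and $r^*=YG^*/\sigma$. Both lie in $(0,1)$, and $D=1-rr^*$. Along the solution,

$$
d\ln x=d\ln\beta+r^*d\ln Y,\qquad d\ln Y=d\ln\beta+r\,d\ln x,\qquad d\ln|U|=r^*d\ln Y+r\,d\ln x .
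$$

Solving these relations, and using $\beta|U|=p\sigma Y$ in Eq. (6), we obtain

$$
C_V+\beta|U|=\beta|U|\frac{(1+r)(1+r^*)}{D},\qquad T\chi=A_0+\frac{r^*(xA_1-\hat gp\sigma)^2}{\beta|U|D}. \tag{7}
$$

### B. Two and n component models

#### 1. Two component model

The KBB scheme replaces couplings by group averages. For any $P$ with a density this strictly lowers $\overline{J^2}$, and hence $T_c$.

If the parameters may depend on temperature, the error can be removed altogether. At each $T<T_c$, take $x$, $h$ and $M$ from the zero-field solution for $P$. Choose the couplings $J_a$ and fractions $w_a$ as

$$
J_1=h/M,\qquad w_1=M/F_S(xJ_1),\qquad J_2=0,\qquad w_2=1-w_1 . \tag{8}
$$

Since $F_S$ is increasing, Chebyshev's integral inequality gives $J_1\ge\overline J$. Concavity then gives $M\le F_S(x\overline J)\le F_S(xJ_1)$, so $0<w_1\le1$.

The model (8) has the same values of $m$ and $h$ at this $x$, so the same $\sigma$ solves Eq. (4). It therefore reproduces $M(T)$, $\sigma(T)$, $U(T)$ and $dU/dT$ exactly, for every $P$. The ability of two temperature-dependent species to fit these curves thus places no restriction on $P$. From now on we keep the parameters fixed.

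#### 2. n component model

An $n$-component model is a probability distribution

$$
\tilde P(J)=\sum_{a=1}^nw_a\,\delta(J-J_a),\qquad J_a\ge0,
$$

with constant parameters. Tildes mark its thermodynamic quantities. We say that it has *accuracy* $\delta$ if

$$
\lambda^{-1}M\le\tilde M\le\lambda M,\qquad \lambda^{-1}\sigma\le\tilde\sigma\le\lambda\sigma,\qquad \lambda=\frac1{1-\delta}, \tag{9}
$$

for all $T>0$ and $b\ge0$. This is the meaning of $\delta$ in Eq. (1).

## III. Analytical bounds for the n component model

### A. Choice of couplings and concentrations

Let $V=\pi^2/2\Lambda$. We use one result from approximation theory, due to Zolotarev, with the constant of Beckermann and Townsend [12]. For an integer $\nu\ge1$, put

$$
a_i={\rm dn}\!\left(\frac{(2i-1)K'}{2\nu},\sqrt{1-k^2}\right)\in[k,1],\qquad i=1,\dots,\nu .
$$

Then

$$
\rho(J)=\prod_{i=1}^\nu\frac{J-a_i}{J+a_i}\qquad\text{satisfies}\qquad\max_{k\le J\le1}|\rho(J)|\le2e^{-\nu V}. \tag{10}
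$$

Let $L=\lceil\log_4R\rceil-1$, which is the number of powers of 4 strictly between $k$ and 1. Given $n$, set

$$
\nu=2n-L-5,\qquad \delta=81\,e^{-\nu V}, \tag{11}
$$

and suppose $n$ is large enough that $\delta<1$. Define

$$
Q(J)=J\prod_{i=1}^\nu(J+a_i)\prod_{l=1}^L(J+4^{-l}).
$$

If $P$ has at most $n$ points of support, take $\tilde P=P$. Otherwise form the $n$-point Gauss rule of the positive measure $dP/Q$, with nodes $J_a\in[k,1]$ and positive weights $\omega_a$. Set $w_a=\omega_aQ(J_a)$.

The Gauss rule is exact to degree $2n-1=\deg Q+3$. Hence $P$ and $\tilde P$ give the same average to every function in

$$
\mathcal V=\{\Pi/Q:\ \Pi\text{ a polynomial of degree}\le\deg Q+3\}.
$$

This space contains $1$, $J$ and $J^2$. So $\tilde P$ is normalized, and it has the exact $T_c$ and the exact susceptibility above $T_c$.

Appendix A constructs, for every $t>0$, a function $N_t$ such that $N_t$, $JN_t$ and $J^2N_t$ all lie in $\mathcal V$, and

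$$
\left|N_t(J)-\frac1{J^2+t^2}\right|\le\frac{\delta J^2}{(J^2+t^2)^2}\qquad(k\le J\le1). \tag{12}
$$

The right side is small compared even with the nonlinear part of the response. This is what controls the critical region.

Put $v=J^2/(J^2+t^2)\in[0,1]$ and $\lambda=1/(1-\delta)$. We have $1+\delta v\le(1-\delta v)^{-1}$ and $(1-\delta v)[1+(\lambda-1)v]\ge1$. Therefore Eq. (12) implies

$$
\frac1{\lambda J^2+t^2}\le N_t(J)\le\frac1{J^2/\lambda+t^2}.
$$

Taking $t^2=\tau^2/\lambda$ places $N_t/\lambda$ between $1/(\lambda^2J^2+\tau^2)$ and $1/(J^2+\tau^2)$. Now multiply by $J^\kappa$ and use the equality of averages on $\mathcal V$. For $\kappa=0,1,2$ and all $\tau>0$,

$$
\int\frac{J^\kappa\,d\tilde P}{\lambda^2J^2+\tau^2}\le\int\frac{J^\kappa\,dP}{J^2+\tau^2},\qquad
\int\frac{J^\kappa\,dP}{\lambda^2J^2+\tau^2}\le\int\frac{J^\kappa\,d\tilde P}{J^2+\tau^2}. \tag{13}
$$

All the thermodynamic bounds follow from these rescaling inequalities.

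### B. Magnetization

Suppose $b>0$ or $T<T_c$, since otherwise both models have $M=\sigma=0$. Let $\sigma>0$ solve Eq. (4) for $P$, and consider

$$
f(J)=F_S\big(\beta(J\sigma+b)\big).
$$

By Eq. (2), $f$ is a positive combination of the functions $(J+\alpha)/[(J+\alpha)^2+t^2]$, with $\alpha=b/\sigma$. For $\alpha>0$, the convolution rule for Lorentzians gives

$$
\frac{J+\alpha}{(J+\alpha)^2+t^2}=\frac1\pi\int_{-\infty}^\infty\frac{\alpha}{\alpha^2+(\tau-t)^2}\,\frac{J}{J^2+\tau^2}\,d\tau .
$$

So in any field, $f$ is a positive superposition of the functions $J/(J^2+\tau^2)$. Replacing $\sigma$ by $\lambda\sigma$ turns $f(J)$ into $f(\lambda J)$. The cases $\kappa=1,2$ of Eq. (13) then give

$$
\tilde m(\lambda\sigma)\le\lambda\,m(\sigma),\qquad\tilde h(\lambda\sigma)\le\lambda\,h(\sigma). \tag{14}
$$

We finish with the standard comparison argument for concave maps [13]. Since $-\hat gb\ge0$ and $F_j(\lambda y)\le\lambda F_j(y)$,

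$$
\tilde\Psi(\lambda\sigma)\le F_j\big(\lambda\beta[h(\sigma)/p-\hat gb]\big)\le\lambda\sigma .
$$

The ratio $\tilde\Psi(s)/s$ decreases strictly and equals one at $s=\tilde\sigma$. Hence $\tilde\sigma\le\lambda\sigma$. Monotonicity and Eq. (14) now yield

$$
\tilde M=\tilde m(\tilde\sigma)\le\tilde m(\lambda\sigma)\le\lambda M,\qquad \tilde h(\tilde\sigma)\le\lambda h(\sigma).
$$

Exchanging $P$ and $\tilde P$ gives the reverse bounds.

Thus the model has accuracy $\delta$, and its exchange energy is correct within a factor $\lambda^2$. Nothing in the argument deteriorates as $T\to T_c$. To reach a prescribed $\delta$, Eq. (11) shows that it suffices to take

$$
n=\left\lceil\frac{\Lambda}{\pi^2}\ln\frac{81}\delta+\frac{L+5}2\right\rceil .
$$

Since $L<\log_4R$, this proves the upper bound in Eq. (1).

### C. Susceptibility and specific heat

Above $T_c$ both quantities are exact. Below $T_c$, Appendix B shows that there are absolute constants $c_0$ and $\delta_0$ such that, for $\delta\le\delta_0$,

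$$
|\tilde C_V-C_V|\le c_0\,\delta\ln\frac1\delta\,\big(C_V+\beta|U|\big), \tag{15}
$$

$$
T|\tilde\chi-\chi|\le c_0\,\delta\ln\frac1\delta\left[\frac{S(S+1)}3+\frac{(M+|\hat g|p\sigma)^2}{\beta|U|D}\right]. \tag{16}
$$

As $T\to T_c$ the energy $U$ vanishes, so Eq. (15) bounds the relative error of the jump in specific heat. The bracket in Eq. (16) diverges only as $1/D$, like the susceptibility in Eq. (7). At temperatures far below $|U|$, Eq. (15) becomes a weak bound.

### D. Limit on the accuracy of any fit

Introduce the probability density

$$
\Omega(J)=\frac1{K'\sqrt{(1-J^2)(J^2-k^2)}}\qquad(k<J<1).
$$

For a distribution with density $P(J)$, define

$$
\hat P(J)=\frac{J^{1/2}P(J)}{\overline{J^{1/2}}},\qquad \mathcal D=\int_k^1\Omega\ln\frac{\Omega}{\hat P}\,dJ\ \ge0 .
$$

Suppose that some $n$-component model, however it was obtained, satisfies Eq. (9) at zero field for all $T<T_c$. Appendix C proves that then

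$$
\delta\ge\frac1{18}\exp\left(-\mathcal D-\frac{\pi^2n}{\Lambda}\right). \tag{17}
$$

This holds for each choice of $S$, $j$ and $p$. The distribution $P\propto J^{-1/2}\Omega$ has $\mathcal D=0$, which proves the lower bound in Eq. (1).

The rate is not merely a worst case. The quantity $\mathcal D$ is finite for every density that is bounded away from zero on $[k,1]$. For each such distribution, Eqs. (11) and (17) place the best attainable accuracy between two constant multiples of $e^{-\pi^2n/\Lambda}$ for all large $n$.

### E. Arbitrarily weak couplings

At zero field, a lowest temperature $T_0$ can take the place of $J_{\min}$. Let $P$ be any distribution on $[0,1]$ with $\overline{J^2}>0$, and let $\delta\le1/2$. For $T\ge T_0$ we have $x\le j/T_0$. Section III B therefore uses Eq. (13) only for $\tau\ge\tau_0=\theta T_0/j$, and so only for $t\ge\tau_0/\sqrt2$.

Assume $\tau_0<3$ and split $P$ at $J=\tau_0/3$. Treat the upper part as before, with $R=3/\tau_0$. On the lower part $J\le t/2$, and the polynomial

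$$
N_t(J)=\frac{1-(-J^2/t^2)^s}{J^2+t^2}
$$

obeys Eq. (12) as soon as $5\cdot4^{-s}\le\delta$. An ordinary Gauss rule with $s+1$ nodes is exact for $J^\kappa N_t$ with $\kappa\le2$. The inequalities (13) for the two parts add.

Hence $\lceil\log_4(5/\delta)\rceil+1$ further species give the exact $T_c$, and accuracy $\delta$ at zero field for all $T\ge T_0$, however small the weakest couplings are.

## IV. Discussion and Conclusions

Equation (1) fixes the size of the minimal model up to an additive term of order $\ln R$, for $R\ge 2$. The number of species grows as the product of the logarithmic width of the distribution and the number of digits required. This makes quantitative the observation of KBB that it is the width of $P(J)$ that defeats a single coupling.

The distribution studied in Ref. [5] spans nearly three decades. For $R=10^3$ we have $L=4$ and $\Lambda\simeq8.29$. Twelve fixed species then guarantee $\delta<0.011$ for every distribution, at every temperature. Each further factor of ten in accuracy costs about 1.9 species, and by Eq. (17) no method has a better asymptotic rate.

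The constants 18 and 81 are not optimal, and they matter at modest accuracy. For $R=10^3$, Eq. (17) shows only that two fixed species cannot always do better than about 0.5%. It does not decide whether fewer than twelve suffice at the 1% level.

The bounds also bear on the interpretation of fits. A model with $O(\ln R\,\ln(1/\delta))$ fixed species matches the magnetization of a continuous distribution within $\delta$. A good fit with a few species is therefore not, by itself, evidence for physically distinct classes of Mn ion.

Our results concern the mean field model with a fixed $P(J)$. They do not cover spatial fluctuations, the drift of $P(J)$ near $T_c$ in the site-resolved calculation [2,5], or finite fields with $\hat g>0$. Within that model, the temperature-dependent fit can be replaced by a fixed Hamiltonian with the exact $T_c$, a guaranteed error, and an asymptotically minimal number of species.

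## Appendix A: Derivation of the interpolation bound

Fix $t>0$. Choose three consecutive integer powers of 4 whose middle member is within a factor of 2 of $t$. To each of these three numbers $c$, assign the factor

$$
E_c(J)=\begin{cases}J,&c\le k,\\ J+c,&k<c<1,\\ 1,&c\ge1.\end{cases}
$$

Let $E$ be the product of the three factors. Let $\ell(J)=\ell_0+\ell_1J$ be the real linear polynomial with

$$
\ell(it)=-\frac{E(it)}{t^2\rho(it)},
$$

and define

$$
N_t(J)=\frac{1-\rho(J)J^2\ell(J)/E(J)}{J^2+t^2}.
$$

The numerator vanishes at $J=\pm it$, so there are no poles there. The remaining poles come from $\rho$, from the factors $J+c$, and from at most a simple pole at $J=0$. All are cancelled by $Q$. At infinity $N_t=O(J)$. Hence $J^\kappa N_t\in\mathcal V$ for $\kappa=0,1,2$.

Since $|\rho(it)|=1$, we have $\ell_0^2+\ell_1^2t^2=|E(it)|^2/t^4$. The Cauchy–Schwarz inequality gives

$$
|\ell(J)|\le\frac{|E(it)|\sqrt{J^2+t^2}}{t^3}.
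$$

Therefore

$$
\frac{(J^2+t^2)^2}{J^2}\left|N_t-\frac1{J^2+t^2}\right|\le|\rho(J)|\prod_c\frac{|E_c(it)|\sqrt{J^2+t^2}}{t\,E_c(J)}. \tag{A1}
$$

On $[k,1]$, each factor in the product is at most $\sqrt{1+z_c^2}$, where $z_c=\max(c/t,t/c)$. The three cases are as follows.

- If $c\le k$, the factor is $\sqrt{1+t^2/J^2}$, and $J\ge c$.
- If $c\ge1$, the factor is $\sqrt{1+J^2/t^2}$, and $J\le c$.
- If $k<c<1$, use $\sqrt{J^2+t^2}\le\max(1,t/c)\,(J+c)$.

The three values of $z_c$ are $z$, $4/z$ and $4z$, for some $z\in[1,2]$. The product $(1+z^2)(1+16/z^2)(1+16z^2)$ is convex in $\ln z$, and its endpoint values are 578 and 1625.

By Eq. (10), the right side of Eq. (A1) is thus at most $2\sqrt{1625}\,e^{-\nu V}<81\,e^{-\nu V}$. This proves Eq. (12).

## Appendix B: Derivation of the bounds on susceptibility and specific heat

Take $b=0$ and $T<T_c$. Let $\delta$ be below a small absolute constant, and put $\varepsilon=\delta\ln(1/\delta)$. All implied constants are absolute. Define

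$$
H_\kappa(x)={\sum_l}'\int\frac{2J^\kappa\,dP}{x^2J^2+\theta^2l^2},\qquad W_\kappa(x)=-xH_\kappa'(x)={\sum_l}'\int\frac{4x^2J^{\kappa+2}\,dP}{(x^2J^2+\theta^2l^2)^2}.
$$

Then

$$
M=xH_1,\qquad h=xH_2,\qquad A_\kappa=H_\kappa-W_\kappa>0,\qquad H_0\le S(S+1)/3 .
$$

Term by term, the derivatives of $\ln H_\kappa$ and $\ln W_\kappa$ with respect to $\ln x$ are at most 2 in magnitude. Equation (13) gives

$$
H_\kappa(\lambda x)\le\tilde H_\kappa(x)\le H_\kappa(x/\lambda). \tag{B1}
$$

We first show that $\tilde W_\kappa$ is close to $W_\kappa$. Fix $x$, drop the index $\kappa$, and write

$$
\Delta(u)=\tilde H(xe^u)-H(xe^u),\qquad \Sigma=W(x)+\tilde W(x).
$$

For complex $|u|\le1/2$,

$$
{\rm Re}\,(x^2e^{2u}J^2+\theta^2l^2)\ge e^{-1}\cos(1)\,(x^2J^2+\theta^2l^2).
$$

So $\Delta$ is analytic on this disk, and both $W(xe^u)$ and $\tilde W(xe^u)$ are $O(\Sigma)$ there. For real $|u|\le1/4$, Eq. (B1) then gives $\Delta(u)=O(\delta\Sigma)$. Integrating $\Delta'(u)=W(xe^u)-\tilde W(xe^u)$ from the origin gives $\Delta=O(\Sigma)$ on the whole disk.

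By Cauchy's estimates, the Taylor polynomial of $\Delta$ of degree $d$ differs from $\Delta$ by $O(2^{-d}\Sigma)$ on $[-1/4,1/4]$. Bernstein's inequality states that a polynomial of degree $d$, bounded by $Z$ on this interval, has derivative at most $4dZ$ at the origin. Hence

$$
|\tilde W(x)-W(x)|=|\Delta'(0)|=O\big(d(\delta+2^{-d})\Sigma\big).
$$

Choosing $d=\lceil\log_2(1/\delta)\rceil$ gives $\tilde W(x)/W(x)=1+O(\varepsilon)$.

Now evaluate each model at its own solution. By Section III B, the quantities $x$, $Y$, $\sigma$ and $U$ have relative errors $O(\delta)$. By Eq. (B1) and the bounds on logarithmic derivatives, $H_\kappa$ and $W_\kappa$ then have relative errors $O(\varepsilon)$. So does $1-r=W_2/H_2$.

The quantity $1-r^*$ is the same ratio, formed for spin $j$ and unit coupling, and evaluated at $Y$. It therefore has relative error $O(\delta)$.

Since $D=1-rr^*\ge\max(1-r,1-r^*)$, we find

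$$
|\tilde D-D|\le|\tilde r-r|+|\tilde r^*-r^*|=O(\varepsilon D).
$$

The first formula in Eq. (7) now gives Eq. (15).

For the second formula, $A_0$ has error $O(\varepsilon H_0)$. Also $0<xA_1\le M$, and $xA_1$ has error $O(\varepsilon M)$. So $xA_1-\hat gp\sigma$ is bounded by $M+|\hat g|p\sigma$, and its error is $O(\varepsilon)$ times that bound. Together with the estimates for $r^*$, $U$ and $D$, this gives Eq. (16).

## Appendix C: Derivation of the lower bound

We may assume $\delta\le1/18$, since otherwise Eq. (17) is immediate. Species with $J_a=0$ contribute nothing below and are omitted.

**Comparison at equal arguments.** Regard $m(x)=\int F_S(xJ)\,dP$ as a function of $x$. Every $x>0$ occurs at some temperature below $T_c$, because the equation $xT=F_j\big(h(x)/pT\big)$ has a solution $T>0$.

At that temperature, Eq. (9) puts both $\tilde x/x$ and $\tilde m(\tilde x)/m(x)$ in $[\lambda^{-1},\lambda]$. Since $\tilde m$ is increasing and $\tilde m(x)/x$ is decreasing, $\tilde m(x)/\tilde m(\tilde x)$ lies in the same interval. Thus, for all $x>0$,

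$$
|\tilde m(x)-m(x)|\le(\lambda^2-1)\,m(x)\le2.18\,\delta\,m(x). \tag{C1}
$$

**Inversion of the Brillouin function.** We use Möbius inversion, in the manner of Chen's treatment of physical inverse problems [14]. By Eq. (2),

$$
\mathcal M(t)\equiv\frac\theta{2t}\,m(\theta/t)={\sum_l}'\Phi(lt),\qquad \Phi(t)=\int\frac{J\,dP}{J^2+t^2}.
$$

The primed sum has Dirichlet series $\zeta(s)(1-q^{-s})$. Define $d_l$ by

$$
\sum_{l\ge1}d_l\,l^{-s}=\frac1{\zeta(s)(1-q^{-s})}.
$$

Then $\Phi(t)=\sum_ld_l\,\mathcal M(lt)$. The double series converges absolutely because $\Phi(t)\le\overline J/t^2$. The same identity holds for $\tilde P$.

The Möbius function $\mu$ satisfies $\sum_l|\mu(l)|\,l^{-s}=\zeta(s)/\zeta(2s)$. Hence

$$
\Big(\sum_l|d_l|\,l^{-3/2}\Big)\Big({\sum_l}'l^{-3/2}\Big)\le\frac{\zeta(3/2)^2}{\zeta(3)}<5.678 .
$$

Rescale $t$ in each term, apply Eq. (C1), and use $\int_0^\infty t^{1/2}\Phi\,dt=(\pi/\sqrt2)\,\overline{J^{1/2}}$. The result is

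$$
\int_0^\infty t^{1/2}\,|\Phi-\tilde\Phi|\,dt\le2.18\,\delta\times5.678\,\frac{\pi}{\sqrt2}\,\overline{J^{1/2}}. \tag{C2}
$$

**A test function that vanishes on the model.** As in the theory of optimal quadrature [15], we use a squared Blaschke product,

$$
\varphi(z)=z^{1/2}\,\Xi(z)^2,\qquad \Xi(z)=\prod_a\frac{z-J_a}{z+J_a}.
$$

The function $\varphi$ is analytic for ${\rm Re}\,z>0$, and $|\varphi(z)|\le|z|^{1/2}$ on the closed half plane. Poisson's formula therefore applies:

$$
\varphi(J)=\frac2\pi\int_0^\infty{\rm Re}\,\varphi(it)\,\frac{J}{J^2+t^2}\,dt .
$$

Integrate this against $P-\tilde P$. Since $\varphi(J_a)=0$, Eq. (C2) gives

$$
\int_k^1\Xi^2\hat P\,dJ=\frac{\int\varphi\,d(P-\tilde P)}{\overline{J^{1/2}}}\le2.18\times5.678\,\sqrt2\;\delta<18\,\delta. \tag{C3}
$$

**Size of the test function.** Consider the potential

$$
\mathcal U(a)=\int_k^1\Omega(J)\ln\left|\frac{J+a}{J-a}\right|dJ,\qquad a\ge0 .
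$$

It is continuous, and $\mathcal U(0)=0$. With $y=J^2$, its derivative is the principal value

$$
\mathcal U'(a)=\frac1{K'}\,{\rm P}\!\!\int_{k^2}^1\frac{dy}{(y-a^2)\sqrt{(1-y)(y-k^2)}} .
$$

This equals $\pi/\big[K'\sqrt{(1-a^2)(k^2-a^2)}\big]$ for $a<k$. It vanishes for $k<a<1$ and is negative for $a>1$. Hence

$$
\mathcal U(a)\le\mathcal U(k)=\pi K/K'=V\qquad\text{for all }a\ge0 .
$$

Jensen's inequality with respect to $\Omega$ now gives

$$
\int_k^1\Xi^2\hat P\,dJ\ge\exp\Big(-\mathcal D-2\sum_a\mathcal U(J_a)\Big)\ge e^{-\mathcal D-2nV}.
$$

Combining this with Eq. (C3) and $2V=\pi^2/\Lambda$ proves Eq. (17).

## References

[1] H. Ohno, Science **281**, 951 (1998).

[2] M. Berciu and R. N. Bhatt, Phys. Rev. Lett. **87**, 107203 (2001); Phys. Rev. B **69**, 045202 (2004).

[3] S. Das Sarma, E. H. Hwang, and A. Kaminski, Phys. Rev. B **67**, 155201 (2003).

[4] C. Timm, J. Phys.: Condens. Matter **15**, R1865 (2003).

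[5] M. P. Kennett, M. Berciu, and R. N. Bhatt, arXiv:cond-mat/0102315; Phys. Rev. B **65**, 115308 (2002).

[6] R. N. Bhatt, M. Berciu, M. P. Kennett, and X. Wan, arXiv:cond-mat/0111184.

[7] L. P. Lindoy and D. E. Manolopoulos, Phys. Rev. Lett. **120**, 220604 (2018).

[8] I. de Vega, U. Schollwöck, and F. A. Wolf, arXiv:1507.07468; M. P. Woods and M. B. Plenio, arXiv:1508.07354.

[9] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li, and L. Lin, arXiv:2603.25708; Q.-A. Xiang, Y. Liu, X.-Y. Yang, and Y.-J. Song, arXiv:2608.04539.

[10] W. Van Assche and I. Vanherwegen, Math. Comp. **61**, 765 (1993); W. Gautschi, in *Numerical Integration IV* (Birkhäuser, Basel, 1993).

[11] B. Beckermann, J. Bisch, and R. Luce, arXiv:2106.05098, Theorem 2.1 and its corollaries.

[12] B. Beckermann and A. Townsend, arXiv:1609.09494, Corollary 3.2 and Theorem 3.3. For the points $a_i$, see E. Wachspress, *The ADI Model Problem* (Springer, New York, 2013).

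[13] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations* (Noordhoff, Groningen, 1964).

[14] N.-X. Chen, Phys. Rev. Lett. **64**, 1193 (1990).

[15] B. D. Bojanov, Zastos. Mat. **14**, 441 (1974).
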